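# Fibre stability of self-affine sets without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a planar self-affine set whose matrix parts are irreducible and not simultaneously conjugate to similarities. Without assuming domination or separation, we prove that
$$\dim_{\mathrm A}K=\dim_{\mathrm A}\pi_{V^\perp}(K)+\tau(V)$$
for a dense set of backward Furstenberg directions $V$. Here $\tau(V)$ is a fibre dimension, equal in the weakly dominated case to the largest dimension of a slice of a weak tangent. Under strong separation we obtain the corresponding formula for slices of $K$ itself whenever $\dim_{\mathrm H}K>1$, and, with no restriction on the dimension, for an open dense set of orientation-preserving matrix tuples. We also show that fibre stability can fail for strongly separated sets, and for dominated sets with overlaps. The second example answers a question of Anttila and Rutar.

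## 1. Introduction

Let $K$ be the attractor of a finite iterated function system (IFS) of invertible affine contractions $T_i(z)=A_iz+b_i$ of $\mathbb R^2$. Mackay [Ma] found that the Assouad dimension of a Bedford–McMullen carpet is the dimension of a projection plus the dimension of its largest fibre. Following Anttila and Rutar [AR], we call $K$ *fibre stable* if, for some backward Furstenberg direction $V$,
$$\dim_{\mathrm A}K=\dim_{\mathrm A}\pi_{V^\perp}(K)+\max_{\ell\parallel V}\dim_{\mathrm A}(K\cap\ell).\tag{1.1}$$
Here $\pi_{V^\perp}$ is the orthogonal projection along $V$, and $\ell$ runs over the lines parallel to $V$. The expectation that (1.1) holds in general is recorded in [AR]; see also [Fr2, Question 17.5.1].

Formulas of this type were obtained for diagonal systems in [Ma, Fr1, FJ, FR]. For more general matrices, with assumptions on separation and on the size of the projections, they were obtained in [BKR, BKY, ABK]. The closest earlier result is the main theorem of [AR]. For weakly dominated systems, it gives (1.1) under strong separation, and a version for slices of weak tangents with no separation.

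In this paper we replace weak domination by irreducibility. We also show that (1.1) is false in general.

### 1.1. Fibre dimension and radial directions

For a finite word $\mathtt i=i_1\cdots i_n$ write $A_{\mathtt i}=A_{i_1}\cdots A_{i_n}$, and similarly for $T_{\mathtt i}$. Let $\mathfrak R$ be the set of rank one matrices in the closure of $\{A_{\mathtt i}/\|A_{\mathtt i}\|\}$. The *backward* and *forward Furstenberg directions* are the compact sets
$$X_F=\{\ker L:L\in\mathfrak R\},\qquad Y_F=\{\operatorname{im}L:L\in\mathfrak R\}.$$
Taking adjugates shows that these agree with the definitions in [AR]. The set $X_F$ is empty exactly when the $A_i$ are simultaneously conjugate to similarities.

The IFS is *irreducible* if the $A_i$ preserve no common line, and *strongly irreducible* if they preserve no finite union of lines. By [BKM, Corollary 2.5], it is *weakly dominated* if and only if $X_F\neq\varnothing$ and there is $c>0$ with
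$$\|A_{\mathtt{ij}}\|\ge c\|A_{\mathtt i}\|\|A_{\mathtt j}\|\quad\text{for all words }\mathtt i,\mathtt j.\tag{1.2}$$
We call the IFS *admissible* if $X_F\ne\varnothing$ and it is irreducible or weakly dominated. The *strong separation condition* (SSC) means that the sets $T_i(K)$ are pairwise disjoint.

Two difficulties appear without domination. First, a cylinder may run along a tube instead of crossing it. We therefore count only cylinders which are both wide and short. For $V\in\mathbb{RP}^1$ and $0<w\le r$, set
$$K_V(w,r)=\bigcup\{T_{\mathtt i}(K):\ \|\pi_{V^\perp}A_{\mathtt i}\|\ge w,\ \|A_{\mathtt i}\|\le r\}.$$
Let $N_r(E)$ be the least number of balls of radius $r$ needed to cover $E$.

**Definition 1.1.** The *fibre dimension* $\tau(V)$ is the infimum of those $s\ge0$ for which there is $C$ such that
$$N_r\bigl(K_V(w,r)\cap Q\bigr)\le C(R/r)^s$$
for all $0<w\le r\le R$ and all $w\times R$ rectangles $Q$ with long side parallel to $V$.

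Second, a thin tube in a Furstenberg direction need not be mapped to an approximate square by any $A_{\mathtt j}$. Write $\kappa(A)=\|A\|\|A^{-1}\|$. Let $S_{V,\varepsilon}$ be the linear map which is the identity on $V$ and multiplication by $\varepsilon$ on $V^\perp$.

**Definition 1.2.** A direction $V$ is *radial* if $\sup_{0<\varepsilon\le1}\inf_{\mathtt j}\kappa(A_{\mathtt j}S_{V,\varepsilon})<\infty$. The set of radial directions is denoted by $X_R$.

These are the analogues of the uniformly radial limit points of a Fuchsian group.

### 1.2. Main results

Write $\eta(V)=\dim_{\mathrm A}\pi_{V^\perp}(K)$, and let $\operatorname{Tan}(K)$ be the set of weak tangents of $K$. Our first result needs no separation.

**Theorem A.** *Let $K$ be the attractor of an admissible IFS. Then $\eta(V)$ has a constant value $\eta$ on $X_F$, the set $X_R$ is a dense subset of $X_F$, and for every $V\in X_R$,*
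$$\dim_{\mathrm A}K-\eta=\tau(V)\ge\sup_{\ell\parallel V}\dim_{\mathrm A}(K\cap\ell).$$
*If in addition $V\notin Y_F$, then*
$$\dim_{\mathrm A}K-\eta=\max_{E\in\operatorname{Tan}(K)}\max_{\ell\parallel V}\dim_{\mathrm H}(E\cap\ell).\tag{1.3}$$

**Theorem B.** *Let $K$ be the attractor of an admissible IFS satisfying the SSC. Then some line $\ell$ with direction in $X_F$ satisfies $\dim_{\mathrm H}(K\cap\ell)\ge\dim_{\mathrm A}K-\eta$. If either*

*(a) $X_R=X_F$, or*

*(b) $\dim_{\mathrm H}K>1$,*

*then $K$ is fibre stable, and moreover*
$$\dim_{\mathrm A}K-\eta=\max_{V\in X_F}\max_{\ell\parallel V}\dim_{\mathrm H}(K\cap\ell)=\max_{V\in X_F}\max_{\ell\parallel V}\dim_{\mathrm A}(K\cap\ell).\tag{1.4}$$
*The set $K$ is also fibre stable if $\dim_{\mathrm A}K\le1$.*

Some comments on the scope of these results are in order.

1. Weakly dominated systems have $X_R=X_F$ and $X_F\cap Y_F=\varnothing$. Thus Theorems A and B contain the main theorem of [AR].
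2. Condition (a) holds whenever some $A_{\mathtt i}$ is conjugate to a multiple of an irrational rotation. Admissibility and (a) hold on an open dense set of tuples of two or more matrices with positive determinants. See Proposition 2.3.
3. Case (b) removes domination from the slicing theorem of Bárány, Käenmäki and Yu [BKY], except at the endpoint $\dim_{\mathrm H}K=1$.
4. The restriction $V\notin Y_F$ in (1.3) is necessary; see Remark 5.1. This is the reason for introducing $\tau$.

If $X_F\ne\varnothing$ and the IFS is not admissible, then the matrices have one or two invariant lines. With two, Fraser's formula for Barański carpets [Fr1] has the following analogue for arbitrary translations.

**Theorem C.** *Suppose that the $A_i$ are simultaneously diagonalizable over $\mathbb R$ and $X_F\ne\varnothing$. Then*
$$\dim_{\mathrm A}K=\max_{V\in X_F}\bigl(\eta(V)+\tau(V)\bigr).$$
*Under the SSC, $\tau(V)=\max_{\ell\parallel V}\dim_{\mathrm H}(K\cap\ell)$ for each $V\in X_F$, and $K$ is fibre stable.*

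With one invariant line, fibre stability can fail. It can also fail in the presence of overlaps.

**Theorem D.** *In both of the following examples, $X_F$ consists of the vertical direction only.*

*(i) The three maps*
$$z\mapsto\frac15\begin{pmatrix}1&0\\1&1\end{pmatrix}z+d,\qquad d\in\{(0,0),(1,0),(0,1)\},$$
*satisfy the SSC. Their attractor has $\dim_{\mathrm A}K\ge1$, while the right-hand side of (1.1) equals $\log4/\log5<1$.*

*(ii) There is a dominated diagonal IFS of four maps whose attractor has $\dim_{\mathrm A}K=2$ and meets every vertical line in at most one point.*

Anttila and Rutar ask in [AR, §1.2] whether, for every weakly dominated system, $\dim_{\mathrm A}K-\eta$ is the largest Assouad dimension of a slice of $K$ in a direction of $X_F$. Part (ii) shows that it is not.

We do not settle fibre stability for all irreducible, strongly separated systems. Theorem B leaves the following case open.

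**Question 1.3.** Suppose the IFS is irreducible and satisfies the SSC, with $X_R\ne X_F$ and $\dim_{\mathrm H}K\le1<\dim_{\mathrm A}K$. Is $K$ fibre stable?

Finally, we remove domination from the dichotomy of [AR] for the conformal Assouad dimension $\mathcal C\!\dim_{\mathrm A}$, which is the infimum of the Assouad dimensions of quasisymmetric images.

**Corollary E.** *Suppose the IFS is strongly irreducible and $X_F\ne\varnothing$. If $\dim_{\mathrm A}K<1$ then $\mathcal C\!\dim_{\mathrm A}K=0$. Otherwise $\mathcal C\!\dim_{\mathrm A}K=\dim_{\mathrm A}K$.*

### 1.3. Outline of paper

Section 2 concerns radial directions. Section 3 contains the bounds behind Theorem A. The scheme of pigeonholing cylinders along a tube and then squashing the tube to a square is due to Anttila and Rutar. We apply it to the affine functionals defined by the cylinders, so that no control of the cylinders' orientations is needed.

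Section 4 treats case (b) of Theorem B. There we tilt a given slice, keeping nearly all of its dimension, until it can be squashed. This is the only place where the work of Bárány, Hochman and Rapaport [BHR] is used. Section 5 completes the proofs and gives the examples.

### 1.4. Notation

We write $\lesssim$ and $\approx$ for inequality and equality up to multiplicative constants, and $|\cdot|$ for Lebesgue measure on $\mathbb R$ or $\mathbb{RP}^1$. We normalize so that $\operatorname{diam}K\le1$. The singular values of $A$ are $\alpha_1(A)\ge\alpha_2(A)$, and we put $\alpha=\min_i\alpha_2(A_i)$ and $\bar\alpha=\max_i\alpha_1(A_i)$.

We regard $\pi_{V^\perp}$ as a linear functional of norm one with kernel $V$. Then
$$\pi_{V^\perp}A=\pm\|\pi_{V^\perp}A\|\,\pi_{(A^{-1}V)^\perp}.\tag{1.5}$$
Appending a letter to $\mathtt i$ multiplies each of $\|A_{\mathtt i}\|$ and $\|\pi_{V^\perp}A_{\mathtt i}\|$ by a factor in $[\alpha,\bar\alpha]$. So if $z\in T_{\mathtt i}(K)$ and $w\le\|\pi_{V^\perp}A_{\mathtt i}\|$, we can extend $\mathtt i$, keeping $z\in T_{\mathtt i}(K)$, until $w\le\|\pi_{V^\perp}A_{\mathtt i}\|\le w/\alpha$. We call this *refining to width $w$*.

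For compact $F$, the Assouad dimension is the infimum of those $s$ for which $N_r(F\cap B(z,R))\lesssim(R/r)^s$ uniformly in $z$ and $0<r\le R$. A *weak tangent* of $F$ is a Hausdorff limit of sets $\rho_n^{-1}(F-z_n)\cap B(0,1)$ with $z_n\in F$ and $\rho_n\to0$. We use a result going back to Furstenberg [Fu], in the form recalled in [AR, §1.1].

**Proposition 1.4.** *Every non-empty compact $F\subset\mathbb R^d$ has a weak tangent $E$ with $\mathcal H^{\dim_{\mathrm A}F}(E)>0$.*

We call a compact set $E$ a *coarse microset* of $K$ if there are $G\in\mathrm{GL}_2(\mathbb R)$ and homotheties $h_n$ with $\sup_{z\in E}\operatorname{dist}(Gz,h_n(K))\to0$. The covering estimates defining $\dim_{\mathrm A}$ are invariant under similarities and pass to Hausdorff limits, so in this case $\dim_{\mathrm A}E\le\dim_{\mathrm A}K$.

## 2. Radial directions of matrix semigroups

**Lemma 2.1.**

*(i) We have $X_R\subset X_F$, and $A_i^{-1}X_R\subset X_R$ for every $i$.*

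*(ii) Let $Z\subset\mathbb{RP}^1$, let $\mathcal F$ be a finite set of words, and let $c<1$. Suppose that for each $V\in Z$ there is $\mathtt j\in\mathcal F$ with $A_{\mathtt j}V\in Z$ and $\|A_{\mathtt j}|V\|^2\le c|\det A_{\mathtt j}|$. Then $Z\subset X_R$.*

*In particular, if $A_{\mathtt j}$ has eigenvalues of different moduli, then the eigendirection of the smaller one is radial.*

*Proof.* (i) If $\kappa(A_{\mathtt j}S_{V,\varepsilon})\le C$, then $\|A_{\mathtt j}|V\|\le C\varepsilon\|A_{\mathtt j}\|$. Letting $\varepsilon\to0$ gives an element of $\mathfrak R$ with kernel $V$.

For each line fix an orthonormal basis whose first vector spans it. Let $V'=A_i^{-1}V$. In the bases of $V'$ and $V$ we have
$$A_i=\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad S_{V,\varepsilon}^{-1}A_iS_{V',\varepsilon}=\begin{pmatrix}a&\varepsilon b\\0&d\end{pmatrix}.$$
Hence $\kappa(A_{\mathtt j}A_iS_{V',\varepsilon})\lesssim\kappa(A_{\mathtt j}S_{V,\varepsilon})$, uniformly in $\mathtt j$ and $\varepsilon$.

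(ii) Start from $V\in Z$ and apply the hypothesis repeatedly. In the bases above, the $k$th step is a scalar multiple of $\left(\begin{smallmatrix}u_k&v_k\\0&1\end{smallmatrix}\right)$, where $1\lesssim|u_k|\le c$ and $|v_k|\lesssim1$. The product of the first $n$ steps, multiplied on the right by $S_{V,\varepsilon}$, is a multiple of
$$\begin{pmatrix}u_1\cdots u_n&\varepsilon v\\0&\varepsilon\end{pmatrix},\qquad |v|=|v_n+u_nv_{n-1}+\cdots|\lesssim1.$$
Its condition number is bounded once $n$ is chosen with $|u_1\cdots u_n|\approx\varepsilon$. The last assertion is the case where $Z$ is a single point. ∎

Let $O(V)$ denote the closure of $\{A_{\mathtt i}^{-1}V\}$, where $\mathtt i$ runs over all words. If $V\in X_F$ then $O(V)\subset X_F$.

**Lemma 2.2.** *If the IFS is weakly dominated, then $X_F\cap Y_F=\varnothing$. If it is admissible, then $O(V)=X_F$ for every $V\in X_F$, the function $\eta$ is constant on $X_F$, and $X_R$ is dense in $X_F$.*

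*Proof.* By (1.2), $LM\ne0$ for all $L,M\in\mathfrak R$. This is the first claim.

Now let the IFS be admissible. Let $V\in X_F$ and $W=\ker L$, where $L=\lim A_{\mathtt j_n}/\|A_{\mathtt j_n}\|\in\mathfrak R$. By irreducibility or by the first claim, there is $V'\in\{V\}\cup\{A_i^{-1}V\}_i$ with $V'\ne\operatorname{im}L$. The adjugate of $L$ has kernel $\operatorname{im}L$ and image $W$, so $A_{\mathtt j_n}^{-1}V'\to W$. Thus $O(V)=X_F$.

By (1.5), $\pi_{V^\perp}(K)$ contains a similar copy of the projection of $K$ along each $A_{\mathtt i}^{-1}V$. Passing to a limit gives $\eta(W)\le\eta(V)$. By symmetry, $\eta$ is constant.

Finally, we can choose $L\in\mathfrak R$ with $\operatorname{im}L\ne\ker L$. This is automatic under weak domination. Under irreducibility, replace $L$ by a multiple of some $A_iL$ if necessary. Then $\operatorname{tr}L\ne0=\det L$, so some $A_{\mathtt j}$ has eigenvalues of different moduli. By Lemma 2.1, $X_R$ contains a direction together with its backward orbit, which is dense in $X_F$. ∎

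**Proposition 2.3.** *We have $X_R=X_F$ in each of the following cases.*

*(i) The IFS is weakly dominated.*

*(ii) The $A_i$ preserve a union of two lines.*

*(iii) For every $V\in\mathbb{RP}^1$ there is $\mathtt j$ with $\|A_{\mathtt j}|V\|^2<|\det A_{\mathtt j}|$.*

*Condition (iii) holds if $X_F\ne\varnothing$ and some $A_{\mathtt i}$ is conjugate to a multiple of an irrational rotation. Moreover, for $N\ge2$, the admissible tuples with $X_R=X_F$ contain an open dense subset of the $N$-tuples of contractions with positive determinant.*

*Proof.* (i) Let $V$ be the kernel of $\lim A_{\mathtt j_n}/\|A_{\mathtt j_n}\|$, and fix $\varepsilon\in(0,1]$. The most contracted direction $V_n$ of $A_{\mathtt j_n}$ tends to $V$, and $\kappa(A_{\mathtt j_n})\to\infty$. Each letter changes $\kappa$ by a bounded factor. So for large $n$ we have $\measuredangle(V_n,V)\le\varepsilon$, and $\mathtt j_n=\mathtt{uv}$ with $\kappa(A_{\mathtt v})\approx1/\varepsilon$. By (1.2) and multiplicativity of the determinant,
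$$\alpha_2(A_{\mathtt u})\|A_{\mathtt v}|V_n\|\le\|A_{\mathtt{uv}}|V_n\|=\alpha_2(A_{\mathtt{uv}})\lesssim\alpha_2(A_{\mathtt u})\alpha_2(A_{\mathtt v}).$$
Therefore
$$\|A_{\mathtt v}S_{V,\varepsilon}\|\lesssim\|A_{\mathtt v}|V_n\|+\varepsilon\|A_{\mathtt v}\|\lesssim\alpha_2(A_{\mathtt v}).$$
Since $|\det(A_{\mathtt v}S_{V,\varepsilon})|\approx\alpha_2(A_{\mathtt v})^2$, we get $\kappa(A_{\mathtt v}S_{V,\varepsilon})\lesssim1$.

(ii) In a suitable basis $e,e'$, every $A_{\mathtt j}$ is diagonal or antidiagonal. So $X_F\subset\{\langle e\rangle,\langle e'\rangle\}$. If $\langle e\rangle\in X_F$, then $\|A_{\mathtt j}e\|/\|A_{\mathtt j}e'\|$ can be made arbitrarily small. Multiplying on the left by an antidiagonal generator if necessary, we may take $A_{\mathtt j}$ diagonal. Now apply the last assertion of Lemma 2.1.

(iii) By compactness, finitely many words suffice and the inequality is uniform. So Lemma 2.1(ii) applies with $Z=\mathbb{RP}^1$. This also shows that (iii) is an open condition on the tuple.

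Next suppose that, after conjugation, $A_{\mathtt i}$ is a multiple of an irrational rotation, and that $X_F\ne\varnothing$. Some $A_j$ is not a similarity, so $\|A_j|V\|^2\le c|\det A_j|$ on an open arc, for some $c<1$. Starting from any $V$, alternately rotate into this arc and apply $A_j$. This makes $\|A_{\mathtt j}|V\|^2/|\det A_{\mathtt j}|$ arbitrarily small, a property which is invariant under conjugation. Thus (iii) holds.

For the last claim we may normalize the matrices to lie in $\mathrm{SL}_2(\mathbb R)$. By a result of Avila [Y, Proposition 6], the tuples which are dominated or have an elliptic product are dense. Domination is an open condition and implies (i).

A tuple with an elliptic product can be perturbed so that $A_1$ and $A_2$ do not commute. Since rotations commute, this forces $X_F\ne\varnothing$. A further perturbation makes the elliptic product an irrational rotation up to conjugacy, because its trace is a non-constant analytic function of the tuple. Then the open condition (iii) holds. Finally, irreducibility is open and dense. ∎

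## 3. Slicing self-affine sets

The results of this section hold for every planar affine IFS.

### 3.1. Upper bounds

**Lemma 3.1.** *Let $V\in\mathbb{RP}^1$.*

*(i) For every $\ell\parallel V$ we have $\dim_{\mathrm A}(K\cap\ell)\le\tau(V)$.*

*(ii) For every $i$ we have $\tau(A_i^{-1}V)\le\tau(V)$.*

*(iii) If $W\ne V$, then $\dim_{\mathrm A}K\le\max\{\eta(V)+\tau(V),\,\eta(W)+\tau(W)\}$.*

*(iv) If $V\notin Y_F$, there is $c>0$ with $K_V(cr,r)=K$ for all $r\le1$. Moreover $\dim_{\mathrm A}K\le\eta(V)+\tau(V)$, and $\dim_{\mathrm A}(E\cap\ell)\le\tau(V)$ for all $E\in\operatorname{Tan}(K)$ and $\ell\parallel V$.*

*Proof.* (i) For fixed $r$, we have $K_V(w,r)=K$ for all small enough $w$.

(ii) Put $V'=A_i^{-1}V$ and $c=\|\pi_{V^\perp}A_i\|$. By (1.5), the bi-Lipschitz map $T_i$ sends $K_{V'}(w,r)$ into $K_V(cw,r)$. It sends a $w\times R$ rectangle along $V'$ into a $cw\times2R$ rectangle along $V$.

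(iii) Every matrix satisfies $\|A\|\lesssim\max\{\|\pi_{V^\perp}A\|,\|\pi_{W^\perp}A\|\}$. For $r\le1$, every point of $K$ lies in a cylinder with $\alpha r\le\|A_{\mathtt i}\|\le r$. Hence
$$K=K_V(cr,r)\cup K_W(cr,r)$$
for a constant $c>0$. Given $\varepsilon>0$, cover $K\cap B(z,R)$ by $\lesssim(R/r)^{\eta(V)+\varepsilon}$ rectangles of size $cr\times2R$ along $V$. Within each, $K_V(cr,r)$ is covered by $\lesssim(R/r)^{\tau(V)+\varepsilon}$ balls of radius $r$. Do the same for $W$.

(iv) We have $\|\pi_{V^\perp}A_{\mathtt i}\|\gtrsim\|A_{\mathtt i}\|$, since otherwise some element of $\mathfrak R$ would have image $V$. This gives $K_V(cr,r)=K$, and the bound on $\dim_{\mathrm A}K$ follows as in (iii).

Let $E$ be a weak tangent with scales $\rho_n$. Take a $4r$-separated subset of $E$ lying in a segment of $\ell$ of length $R\ge r$. For large $n$, it yields a $3r\rho_n$-separated subset of $K$ of the same cardinality, lying in a $cr\rho_n\times2R\rho_n$ rectangle along $V$. So its cardinality is $\lesssim(R/r)^{\tau(V)+\varepsilon}$. ∎

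### 3.2. Product structure of coarse microsets

For the rest of this section we rotate so that $V$ is vertical, and write $\pi(x,y)=x$ and $\pi'(x,y)=y$. We first find many cylinders in a tube whose horizontal projections nearly coincide.

**Lemma 3.2.** *Suppose $\tau=\tau(V)>0$. There exist*

- *a compact set $B\subset[0,1]$ with $\mathcal H^\tau(B)>0$;*
- *a non-constant affine function $f\colon\mathbb R^2\to\mathbb R$ whose level lines have direction in $O(V)$;*
- *scales $w_n\le r_n\le R_n$ with $r_n/R_n\to0$;*
- *finite sets $F_n\subset K\cap\bigl([x_n,x_n+w_n]\times[y_n,y_n+R_n]\bigr)$, and words $\mathtt i_n(z)$ for $z\in F_n$,*

*such that, with $g_n(x,y)=\bigl((x-x_n)/w_n,\,(y-y_n)/R_n\bigr)$:*

*(a) $z\in T_{\mathtt i_n(z)}(K)$, $\ \|\pi A_{\mathtt i_n(z)}\|\ge w_n$ and $\|A_{\mathtt i_n(z)}\|\le r_n$;*

*(b) the affine functions $\pi g_nT_{\mathtt i_n(z)}$ converge to $f$, uniformly in $z\in F_n$;*

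*(c) $\pi'g_n(F_n)\to B$ in the Hausdorff metric.*

*Proof.* Let $\mathcal C$ be the compact set of affine functions $h$ with $1\le\|\nabla h\|\le1/\alpha$ and $h(K)\cap[0,1]\ne\varnothing$. Partition it into $M_n$ cells of diameter at most $1/n$. Choose $s_n\in(0,\tau)$ with $s_n\to\tau$.

By the definition of $\tau$, there are $w_n\le r_n\le R$, a rectangle $Q=[x_n,x_n+w_n]\times I$ with $|I|=R$, and a set $F\subset K_V(w_n,r_n)\cap Q$ whose points have $r_n$-separated heights, such that
$$\#F\ge nM_n(R/r_n)^{s_n}.$$
For each $z\in F$ choose a word as in (a), and refine it to width $w_n$. Then $(\pi T_{\mathtt i_n(z)}-x_n)/w_n\in\mathcal C$. So these functions lie in a single cell for all $z$ in some $F'\subset F$ with $\#F'\ge n(R/r_n)^{s_n}$.

Among closed intervals $J$ with $|J|\ge r_n$, choose $J=[y_n,y_n+R_n]$ maximizing
$$\#(\pi'(F')\cap J)\,/\,|J|^{s_n},$$
and let $F_n=\{z\in F':\pi'z\in J\}$. The maximum is at least $nr_n^{-s_n}$. Hence $\#F_n\ge n$ and $R_n\ge(n-1)r_n$. By maximality, the uniform probability measure $\nu_n$ on $\pi'g_n(F_n)$ satisfies $\nu_n(I')\le|I'|^{s_n}$ for every interval $I'$ with $|I'|\ge r_n/R_n$.

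Pass to a subsequence along which the chosen cells converge to some $f\in\mathcal C$, the sets $\pi'g_n(F_n)$ converge to some $B$, and the $\nu_n$ converge weakly to some $\nu$. Then $\nu(B)=1$ and $\nu(I')\le|I'|^\tau$ for every interval $I'$, so $\mathcal H^\tau(B)>0$. The level lines of $\pi g_nT_{\mathtt i}$ have direction $A_{\mathtt i}^{-1}V$, so those of $f$ have direction in $O(V)$. ∎

**Theorem 3.3.** *Let $V\in X_R$. There are $W\in O(V)$ and compact sets $P,B\subset\mathbb R$, with $\dim_{\mathrm H}P=\eta(W)$ and $\dim_{\mathrm H}B\ge\tau(V)$, such that $P\times B$ is a coarse microset of $K$. If $\eta(W)=1$, then $P$ can be taken to be an interval. In particular,*
$$\dim_{\mathrm A}K\ge\eta(W)+\tau(V).$$

*Proof.* Let $\mathcal G$ be the semigroup of maps $g(x,y)=(ax+u,\,by+v)$ with $a\ge b>0$. Let $\mathcal M$ be the family of compact sets $E$ such that, for every $\delta>0$, $E$ lies in the $\delta$-neighbourhood of $g(K)$ for some $g\in\mathcal G$. The family $\mathcal M$ is closed under taking compact subsets, Hausdorff limits, and images under $\mathcal G$.

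We claim that every $E\in\mathcal M$ is a coarse microset of $K$. Given $\delta$, take $g$ as above. Its linear part is $bS_{V,\varepsilon}^{-1}$ with $\varepsilon=b/a$. Since $V$ is radial, there is $\mathtt j$ such that
$$G=A_{\mathtt j}S_{V,\varepsilon}/\|A_{\mathtt j}S_{V,\varepsilon}\|$$
lies in a fixed compact subset of $\mathrm{GL}_2(\mathbb R)$. Now $Gg=hT_{\mathtt j}$ for a homothety $h$, and $T_{\mathtt j}(K)\subset K$. So $G(E)$ lies in the $\delta$-neighbourhood of $h(K)$. Letting $\delta\to0$ along a sequence for which $G$ converges proves the claim.

If $\tau(V)>0$, apply Lemma 3.2. We have $g_n\in\mathcal G$. Each set $g_nT_{\mathtt i_n(z)}(K)$ contains $g_n(z)$ and has height at most $r_n/R_n$, and its horizontal projection tends to $f(K)$. Therefore $f(K)\times B\in\mathcal M$. If $\tau(V)=0$, the same holds with $f=\pi$ and $B=\{0\}$.

The set $f(K)$ is similar to $\pi_{W^\perp}(K)$ for some $W\in O(V)$. By Proposition 1.4, it has a weak tangent $P$ with $\mathcal H^{\eta(W)}(P)>0$. Horizontal magnifications belong to $\mathcal G$, so $P\times B\in\mathcal M$. If $\eta(W)=1$, magnifying further at a Lebesgue density point replaces $P$ by an interval. Finally, $\dim_{\mathrm H}(P\times B)\ge\dim_{\mathrm H}P+\dim_{\mathrm H}B$. ∎

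### 3.3. Realizing the fibre dimension by slices

**Proposition 3.4.** *Let $V\in\mathbb{RP}^1$.*

*(i) There are $E\in\operatorname{Tan}(K)$ and $\ell\parallel V$ with $\dim_{\mathrm H}(E\cap\ell)\ge\tau(V)$.*

*(ii) Under the SSC, there are $W\in O(V)$ and $\ell\parallel W$ with $\dim_{\mathrm H}(K\cap\ell)\ge\tau(V)$.*

*Proof.* We may assume $\tau(V)>0$ and apply Lemma 3.2. Since $w_n/R_n\to0$,
$$R_n^{-1}\bigl(F_n-(x_n,y_n)\bigr)\to\{0\}\times B.\tag{3.1}$$
In particular, $R_n\approx\operatorname{diam}F_n\le1$.

(i) Let $B'=\lim\rho_k^{-1}(B-t_k)\cap[-1,1]$ be a weak tangent of $B$ with $\dim_{\mathrm H}B'\ge\tau(V)$. Choose $n_k$ so that the error in (3.1) is $o(\rho_k)$, and let $z_k\in F_{n_k}$ correspond to $(0,t_k)$ up to this error. Any subsequential limit of $(\rho_kR_{n_k})^{-1}(K-z_k)\cap B(0,1)$ contains $\{0\}\times(B'\cap(-1,1))$.

(ii) Let $\delta>0$ be the least distance between the sets $T_i(K)$. Let $\mathtt u_n$ be the longest word with $F_n\subset T_{\mathtt u_n}(K)$. Then
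$$\delta\le\operatorname{diam}T_{\mathtt u_n}^{-1}(F_n)\le1,\qquad\|A_{\mathtt u_n}\|\gtrsim R_n.$$
By the SSC, one of $\mathtt u_n$ and $\mathtt i_n(z)$ is a prefix of the other. Since $\|A_{\mathtt i_n(z)}\|\le r_n$, for large $n$ we have $\mathtt i_n(z)=\mathtt u_n\mathtt v_n(z)$ with $\alpha^{|\mathtt v_n(z)|}\lesssim r_n/R_n$. Hence $\|A_{\mathtt v_n(z)}\|\to0$ uniformly in $z$.

Since $\|\pi A_{\mathtt i_n(z)}\|\ge w_n$, there is $\xi$ with $\|\xi\|\le1$ such that $z'=z+A_{\mathtt i_n(z)}\xi$ lies on the line $\{x=x_n\}$. We have
$$\|z-z'\|\le r_n,\qquad\|T_{\mathtt u_n}^{-1}z-T_{\mathtt u_n}^{-1}z'\|\le\|A_{\mathtt v_n(z)}\|.$$
By the first estimate, the sets $B_n=\{(\pi'z'-y_n)/R_n:z\in F_n\}$ converge to $B$. By the second, the affine map
$$\varphi_n(y)=T_{\mathtt u_n}^{-1}(x_n,\,y_n+R_ny)$$
sends $B_n$ to a set within distance $o(1)$ of $K$, with diameter in $[\delta/2,2]$ for large $n$.

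As $\operatorname{diam}B>0$, a subsequence of $(\varphi_n)$ converges to a non-constant affine map $\varphi\colon\mathbb R\to\mathbb R^2$, and $\varphi(B)\subset K$. The line $\varphi_n(\mathbb R)$ has direction $A_{\mathtt u_n}^{-1}V$, so $\ell=\varphi(\mathbb R)$ has direction in $O(V)$. ∎

## 4. Tilting slices

Throughout this section the IFS is strongly irreducible and satisfies the SSC, $X_F\ne\varnothing$, and $\dim_{\mathrm H}K>1$. Our goal is the following bound, in which the direction need not be radial.

**Theorem 4.1.** *For every $V\in X_F$ and $\ell\parallel V$, we have $\dim_{\mathrm H}(K\cap\ell)\le\dim_{\mathrm A}K-1$.*

### 4.1. Lengths of projections

We use two known results. By Morris and Shmerkin [MS, Theorem 1.1], applied as in [BHR, §1], some subsystem of an iterate of the IFS is strongly irreducible, is not conjugate to similarities, and carries a self-affine measure $\mu$ of Lyapunov dimension greater than $1$. By [BHR, Theorems 1.2 and 1.3 and §7], $\mu$ is exact dimensional with $\dim\mu>1$, and its projection $\mu_W=\pi_{W^\perp}\mu$ has dimension $1$ for *every* $W\in\mathbb{RP}^1$.

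The next lemma combines this with a standard entropy argument and the Fourier proof of Marstrand's theorem, for which see [Mat].

**Lemma 4.2.** *For every $q>0$ and $0<\lambda<1$,*
$$\bigl|\{W:|\pi_{W^\perp}(K)|<\lambda\}\bigr|\lesssim_q\lambda^q.$$
*Consequently, for every $\varepsilon>0$ we have $N_r(\pi_{W^\perp}(K))\gtrsim_\varepsilon r^{-1+\varepsilon}$, uniformly in $W$ and $0<r<1$.*

*Proof.* Let $\mathcal D_n$ be the partition of $\mathbb R$ into dyadic intervals of length $2^{-n}$, and let $H$ denote entropy in base $2$. Put
$$d_n(W)=n-H(\mu_W,\mathcal D_n),\qquad D_n=\sup_Wd_n(W)\le n.$$
For each $W$ we have $d_n(W)=o(n)$. We first show that this holds uniformly.

By (1.5), $\mu_W$ is a convex combination of similar copies of measures $\mu_{W'}$ with ratios $\approx2^{-n}$. Concavity of conditional entropy gives $H(\mu_W,\mathcal D_{n+m}\mid\mathcal D_n)\ge m-D_m-C$. That is,
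$$d_{n+m}(W)\le d_n(W)+D_m+C.$$
Also $|d_n(W)-d_n(W')|\lesssim1$ when $\measuredangle(W,W')\le2^{-n}$. So, given $\varepsilon>0$, compactness provides $N$ such that every $W$ satisfies $d_n(W)+C\le\varepsilon n$ for some $1\le n\le N$. By induction $D_m\le\varepsilon m+N$. Thus $D_n=o(n)$.

Fix $\varepsilon\in(0,1)$ and let $\delta=2^{-n}$. Call $I\in\mathcal D_n$ *heavy* if $\mu_W(I)>\delta^{1-\varepsilon}$. There are at most $2^{n(1-\varepsilon)}$ heavy intervals. If their total mass is $a$, then $H(\mu_W,\mathcal D_n)\le n-a\varepsilon n+O(1)$. Hence $a\le1/8$ for all $W$, once $n$ is large.

Since $\dim\mu>1$, some restriction $\nu$ of $\mu$ has mass at least $1/2$ and finite $(1+2\gamma)$-energy, for some $\gamma\in(0,1/2)$. In polar coordinates, this says that its projections $\nu_W$ satisfy
$$\int_{\mathbb{RP}^1}\int_{\mathbb R}|\widehat{\nu_W}(\xi)|^2|\xi|^{2\gamma}\,d\xi\,dW<\infty.$$
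Outside a set of $W$ of measure $\lesssim\delta^\gamma$, the inner integral is at most $\delta^{-\gamma}$.

Let $\phi$ be the uniform probability density on $[0,\delta]$. Since $|1-\hat\phi(\xi)|\lesssim|\delta\xi|^\gamma$, for these $W$ we get $\|\nu_W-\nu_W*\phi\|_2\lesssim\delta^{\gamma/2}$. Writing $P=\pi_{W^\perp}(K)$ and separating the heavy intervals from the others,
$$\tfrac12\le\nu_W(P)\le\int_P\mu_W*\phi+O(\delta^{\gamma/2})\le\tfrac18+2\delta^{-\varepsilon}|P|+O(\delta^{\gamma/2}).$$
So for large $n$ we have $|P|\ge\delta^\varepsilon/8$ outside a set of directions of measure $\lesssim\delta^\gamma$. Taking $\varepsilon\le\gamma/q$ proves the first claim.

For the second claim take $q>1/\varepsilon$. For small $r$, every $W$ is within $r$ of some $W'$ with $|\pi_{W'^\perp}(K)|\ge r^\varepsilon$. The two projections have comparable covering numbers at scale $r$. ∎

### 4.2. Squashing nearby directions

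Rotate so that $V\in X_F$ is vertical. For $\zeta=(u,w)$ in the upper half-plane, put $M_\zeta=\left(\begin{smallmatrix}w&u\\0&1\end{smallmatrix}\right)$. Although $V$ need not be radial, a definite proportion of the nearby directions can be squashed at some small width.

**Lemma 4.3.** *There is $C$ such that for every $\theta\in(0,1)$ there is an interval $J\subset[-\theta,\theta]$, with $|J|\ge\theta/2$, having the following property. For each $u\in J$ there are $w\in(0,\theta]$ and a word $\mathtt j$ with $\kappa(A_{\mathtt j}M_{(u,w)})\le C$.*

*Proof.* For invertible $A$, define $\zeta(A)=(u,w)$ by requiring $\|A(x,y)\|^2$ to be proportional to $(x-uy)^2+w^2y^2$. Then $AM_{\zeta(A)}$ is a similarity. With $d$ the hyperbolic metric,
$$\log\kappa(AM_\zeta)=\log\kappa(M_{\zeta(A)}^{-1}M_\zeta)=d(\zeta(A),\zeta).$$
In particular, $d(\zeta(A_iA),\zeta(A))=\log\kappa(A_i)$. It suffices to find points $(u,w)$ within bounded distance of $\Omega=\{\zeta(A_{\mathtt j})\}_{\mathtt j}$.

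Since $V\in X_F$, the origin lies in the Euclidean closure of $\Omega$. Choose $\mathtt j$ with $\|\zeta(A_{\mathtt j})\|<\theta/2$. Join the points corresponding to successive suffixes of $\mathtt j$ by geodesic segments. This gives a path from $(0,1)$ to $\zeta(A_{\mathtt j})$ which stays within bounded distance of $\Omega$.

Consider the last time the path meets the boundary of $[-\theta,\theta]\times(0,\theta]$. If this happens on the top side, which has hyperbolic diameter at most $2$, take $J=[-\theta,\theta]$ and $w=\theta$. Otherwise, the rest of the path has $w\le\theta$, and its first coordinate covers $[\theta/2,\theta]$ or $[-\theta,-\theta/2]$. Take this interval as $J$. ∎

*Proof of Theorem 4.1.* We may assume that $\dim_{\mathrm H}(K\cap\ell)>0$, that $\ell$ is the $y$-axis, and that $0\in K$. Fix $0<t<\dim_{\mathrm H}(K\cap\ell)$ and $\varepsilon>0$. For small $r$, choose an $r$-separated set $F\subset K\cap\ell$ with $r^{-t}\le\#F\le2/r$.

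Let $b=\log\alpha/\log\bar\alpha$. Then for all $\mathtt i$ and $W$,
$$\|A_{\mathtt i}\|^b\le\alpha_2(A_{\mathtt i})\le\|\pi_{W^\perp}A_{\mathtt i}\|.\tag{4.1}$$
Put $\theta=r^{2b}$. For each $z\in F$ take a cylinder $T_{\mathtt i(z)}(K)\ni z$ refined to width $\theta$. By (4.1),
$$\|A_{\mathtt i(z)}\|\lesssim r^2,\qquad\kappa(A_{\mathtt i(z)})\le\theta^{-b}.$$

We first tilt the line. Let $\pi_u(x,y)=x-uy$ and $U_u=\ker\pi_u$. For $|u|\le\theta$ we have $\|\pi_uA_{\mathtt i(z)}\|\approx\theta$, and all the sets $\pi_uT_{\mathtt i(z)}(K)$ lie in one interval of length $O(\theta)$. By (1.5),
$$|\pi_uT_{\mathtt i(z)}(K)|\approx\theta\,|\pi_{W^\perp}(K)|,\qquad W=A_{\mathtt i(z)}^{-1}U_u.$$
A matrix $A$ acts on $\mathbb{RP}^1$ with Lipschitz constant $\kappa(A)$. So by Lemma 4.2, the set of $u$ for which $|\pi_{W^\perp}(K)|<r^\varepsilon$ for some $z\in F$ has measure $\lesssim_qr^{-1}\theta^{-b}r^{\varepsilon q}$. This is $o(\theta)$ when $q$ is large.

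We can therefore pick $u$ outside this set and inside the interval $J$ of Lemma 4.3. By averaging, some level line of $\pi_u$ meets $T_{\mathtt i(z)}(K)$ for all $z$ in a set $F'\subset F$ with $\#F'\gtrsim r^{-t+\varepsilon}$. For $z\in F'$, let $z'$ be a point of this intersection.

Now we squash. Take $w\le\theta$ and $\mathtt j$ from Lemma 4.3, and write $M=M_{(u,w)}$, so that
$$M^{-1}(x,y)=\bigl(\pi_u(x,y)/w,\ y\bigr).$$
For $z\in F'$ take a cylinder $K_z\ni z'$ refined to width $w$ with respect to $U_u$. By (4.1), $\operatorname{diam}K_z\lesssim r^2$. The sets $M^{-1}K_z$ lie in a common ball of radius $O(1)$, and their heights are within $O(r^2)$ of the $r$-separated heights of the points $z$. Each has as its horizontal projection a similar copy, with ratio $\approx1$, of a projection of $K$. By Lemma 4.2,
$$N_r\Bigl(\bigcup_{z\in F'}M^{-1}K_z\Bigr)\gtrsim r^{-t+\varepsilon}\,r^{-1+\varepsilon}.$$
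The map $T_{\mathtt j}M$ sends this union into $K$, and its linear part has condition number at most $C$. Letting $r\to0$ gives $\dim_{\mathrm A}K\ge1+t-2\varepsilon$. ∎

## 5. Consequences and examples

### 5.1. Completing the proofs of the main results

*Proof of Theorem A.* Constancy of $\eta$ and density of $X_R$ are in Lemma 2.2. For every $V\in X_F$ we have
$$\dim_{\mathrm A}K\le\eta+\tau(V).\tag{5.1}$$
Under weak domination this is Lemma 3.1(iv). Under irreducibility, choose $i$ with $A_i^{-1}V\ne V$ and use Lemma 3.1(ii) and (iii).

For $V\in X_R$, Theorem 3.3 gives the reverse inequality. The remaining assertions follow from Lemma 3.1(i), Lemma 3.1(iv) and Proposition 3.4(i). ∎

Suppose for a moment that the IFS is strongly irreducible with $X_F\ne\varnothing$. Then $X_F$ supports a Furstenberg measure of positive dimension [BL, Corollary VI.4.2]. Orponen [O] proved, for every planar set $K$, that $\eta(V)\ge\min\{1,\dim_{\mathrm A}K\}$ outside a set of directions of Hausdorff dimension zero. Combining these facts with Theorem A, as is done in [AR], gives
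$$\eta=\min\{1,\dim_{\mathrm A}K\}.\tag{5.2}$$

*Proof of Theorem B.* The first assertion follows from (5.1) and Proposition 3.4(ii). Given this and Lemma 3.1(i), both (1.4) and fibre stability follow once we know that
$$\tau(V)\le\dim_{\mathrm A}K-\eta\quad\text{for all }V\in X_F.\tag{5.3}$$
In case (a), this is Theorem A.

Suppose (a) fails. Then the IFS is irreducible, by Proposition 2.3(i). The proof of Lemma 2.2 gives a product with eigenvalues of different moduli, and any finite invariant set of lines consists of its eigendirections. By Proposition 2.3(ii), the IFS is therefore strongly irreducible.

In case (b), Proposition 3.4(ii) and Theorem 4.1 give $\tau(V)\le\dim_{\mathrm A}K-1$ on $X_F$, and hence (5.3). If instead $\dim_{\mathrm A}K\le1$, then $\eta=\dim_{\mathrm A}K$ by (5.2). Theorem A then gives (1.1) for every radial $V$. ∎

*Proof of Theorem C.* Let $V_1,V_2$ be the invariant lines. Then $O(V_j)=\{V_j\}$, and $X_R=X_F\subset\{V_1,V_2\}$ by Proposition 2.3(ii). Theorem 3.3 gives the lower bound.

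If $X_F=\{V_1,V_2\}$, the upper bound is Lemma 3.1(iii). If, say, $X_F=\{V_1\}$, then every element of $\mathfrak R$ has image $V_2$, and Lemma 3.1(iv) applies. The assertions under the SSC follow from Lemma 3.1(i) and Proposition 3.4(ii). ∎

**Remark 5.1.** Suppose the IFS is strongly irreducible but not weakly dominated, with $X_F\ne\varnothing$ and $0<\dim_{\mathrm A}K<2$. Failure of (1.2) gives $L,M\in\mathfrak R$ with $LM=0$, so $X_F\cap Y_F\ne\varnothing$.

Formula (1.3) fails at every $V=\operatorname{im}M\in Y_F$. Indeed, $M(K)\subset V$ is a limit of rescaled cylinders and has Assouad dimension $\eta$. As in Proposition 3.4(i), some weak tangent then has a slice in direction $V$ of Hausdorff dimension at least $\eta$. By (5.2), $\eta>\dim_{\mathrm A}K-\eta$.

### 5.2. Conformal Assouad dimension

*Proof of Corollary E.* We follow the deduction in [AR]. The case $\dim_{\mathrm A}K<1$ is [MT, Corollary 5.1.11].

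Otherwise $\eta=1$ by (5.2). Theorems A and 3.3 give a coarse microset $[0,1]\times B$ with $\dim_{\mathrm H}B\ge\dim_{\mathrm A}K-1$. So $K$, or one of its weak tangents, contains an affine copy of $[0,1]\times B$. Quasisymmetries do not lower the Hausdorff dimension of such a product [MT, Proposition 4.1.11]. Moreover, $\mathcal C\!\dim_{\mathrm A}$ does not increase on passing to subsets or weak tangents [MT, §6.1]. Hence $\mathcal C\!\dim_{\mathrm A}K\ge\dim_{\mathrm A}K$. ∎

### 5.3. A strongly separated counterexample

In the first example, the shear causes weak tangents to contain sums of a slice and a scaled projection. We find approximate arithmetic progressions in these sums by the method used for overlapping self-similar sets in [Fr1, §3.1] and [FHOR].

*Proof of Theorem D(i).* The linear part $A$ maps $[0,2]^2$ into $[0,2/5]\times[0,4/5]$, so the SSC holds. Since $A^k(a,b)=5^{-k}(a,ka+b)$, the only direction in $X_F$ is vertical, and
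$$K=\Bigl\{\sum_{k\ge0}5^{-k}(a_k,\ ka_k+b_k):\ a_k,b_k\in\{0,1\},\ a_kb_k=0\Bigr\}.$$
The projection of $K$ is $\Lambda=\{\sum a_k5^{-k}:a_k\in\{0,1\}\}$, which has Assouad dimension $\log2/\log5$. The first coordinate determines $(a_k)$. So every vertical slice lies in a translate of $\Lambda$, and the slice at $x=0$ is $\Lambda$ itself. The right-hand side of (1.1) is therefore $\log4/\log5$.

Fix $m$, and put $N=2^m$ and $\beta=\sum_{i=1}^m5^{-2^i}$. For $1\le j\le m$ set
$$u_j=5^{-(N-2^j)},\qquad v_j=u_j\sum_{1\le i<j}5^{-2^i}.$$
Then $5^{-N}\le\beta u_j-v_j\le2\cdot5^{-N}$. So the numbers
$$c_J=\beta\sum_{j\le J}u_j+\sum_{j>J}v_j,\qquad0\le J\le m,$$
increase with gaps in $[5^{-N},2\cdot5^{-N}]$. The exponents $N-2^j$ are distinct, and so are the exponents $N-2^j+2^i$ with $i<j$. Hence each $c_J$ has the form
$$c_J=\sum_{p=0}^N5^{-p}(\beta a'_p+b'_p),\qquad a'_p,b'_p\in\{0,1\}.$$

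For large $L>N$, the number $k=\beta5^L$ is an integer exceeding $L$. Set $a_{k+p}=a'_p$ and $b_{k-L+p}=b'_p$ for $0\le p\le N$, and let all other digits vanish. The two ranges of indices are disjoint, so this defines a point $z_J\in K$. As $L\to\infty$,
$$5^{k-L}z_J=\sum_{p=0}^N5^{-p}\bigl(5^{-L}a'_p,\ (\beta+p5^{-L})a'_p+b'_p\bigr)\to(0,c_J).$$
Thus, for every $m$ and some $\rho>0$, the set $K$ contains $m+1$ points which are $\rho$-separated and lie in a ball of radius $5m\rho$. Hence $\dim_{\mathrm A}K\ge1$. ∎

**Remark 5.2.** The failure persists when $X_R=X_F$. Replace $5$ by $7$ and add the map $(x,y)\mapsto(x/7+2,\,y/49)$. The SSC holds, and $X_F$ is still the vertical direction, which is now radial. The right-hand side of (1.1) is $\log6/\log7<1\le\dim_{\mathrm A}K$.

### 5.4. A dominated counterexample

The second example uses commuting maps in general position, an idea taken from the twofold Cantor sets of Kamalutdinov and Tetenov [KT]. Examples with $\dim_{\mathrm A}K=2$ and slices of small *box* dimension follow from [FR]; see [AR, §1.2].

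*Proof of Theorem D(ii).* For $s\in(5,6)^3$ and $t\in(7,8)^3$, consider the dominated IFS
$$T_0(x,y)=(1+e^{-5}x,\ 1+e^{-7}y),\qquad T_j(x,y)=(e^{-s_j}x,\ e^{-t_j}y)\quad(j=1,2,3).$$
We show that a residual set of parameters $(s,t)$ has both required properties. Let $V$ be vertical and $\pi(x,y)=x$. Writing $T^{\mathbf a}=T_1^{a_1}T_2^{a_2}T_3^{a_3}$, we have
$$K=\{0\}\cup\bigcup_{\mathbf a\in\mathbb Z_{\ge0}^3}T^{\mathbf a}T_0(K).\tag{5.4}$$

*Vertical slices.* For an infinite word $\mathtt i$ beginning with $0$, let $x_{\mathtt i}(s)$ be the first coordinate of the point it codes. It is a finite or infinite sum
$$x_{\mathtt i}(s)=1+\sum_{k\ge1}e^{-5k}e^{-\mathbf a_k\cdot s},\qquad\mathbf a_k\in\mathbb Z_{\ge0}^3.$$
Hence $|\partial_j\log x_{\mathtt i}|\le1/100$. For $\mathbf n\in\mathbb Z^3\setminus\{0\}$, let $Z_{\mathbf n}$ be the set of $s$ for which
$$\mathbf n\cdot s-\log x_{\mathtt i}(s)+\log x_{\mathtt j}(s)=0\tag{5.5}$$
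for some such words $\mathtt i,\mathtt j$. By compactness, $Z_{\mathbf n}$ is relatively closed.

Choose $j$ with $n_j\ne0$ and fix the other two coordinates of $s$. The left side of (5.5) has derivative of modulus at least $1/2$ in $s_j$. It changes by $O(e^{-5k})$ when the words are altered after their first $k$ letters. So the solutions $s_j$ are covered by $16^k$ intervals of length $O(e^{-5k})$. Since $16<e^5$, they form a null set. Thus $Z_{\mathbf n}$ is nowhere dense.

For $s\notin\bigcup_{\mathbf n}Z_{\mathbf n}$, the pieces in (5.4) have pairwise disjoint projections. Two distinct points of $K$ on one vertical line therefore lie in the same piece $T^{\mathbf a}T_0(K)$. Their preimages again lie on one vertical line, at least $e^7$ times further apart. Iterating contradicts the boundedness of $K$. So $\pi$ is injective on $K$.

*Assouad dimension.* Let $G_m$ be the open set of $(s,t)$ for which some $\mathbf n\in\mathbb Z^3$ satisfies
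$$0<|\mathbf n\cdot s|<e^{-9m\|\mathbf n\|_1}|\mathbf n\cdot t|,\qquad|\mathbf n\cdot t|<1/m.$$
This set is dense. Indeed, for rational $(s,t)$, choose $\mathbf n\ne0$ orthogonal to both, perturb $t$ slightly, and then perturb $s$ by a much smaller amount.

Let $(s,t)\in G_m$. Write $\varepsilon=\mathbf n\cdot s$ and $\delta=\mathbf n\cdot t$, and split $\mathbf n=\mathbf n^+-\mathbf n^-$ into positive and negative parts. Since $(1,1)=T_0(0)\in K$, the points
$$z_k=T^{k\mathbf n^++(m-k)\mathbf n^-}(1,1)=(Xe^{-k\varepsilon},\,Ye^{-k\delta}),\qquad0\le k\le m,$$
lie in $K$. Here $X\le1$ and $1\ge Y\ge e^{-8m\|\mathbf n\|_1}$. Both coordinates are monotone in $k$, with gaps $\approx X|\varepsilon|$ and $\approx r:=Y|\delta|$ respectively. Moreover $mX|\varepsilon|\le r$. So the $z_k$ are $\gtrsim r$ apart and lie in an $O(r)\times O(mr)$ rectangle along $V$.

Suppose $(s,t)\in\bigcap_mG_m$. The first coordinates of these configurations show that $\eta(V)=1$. Since $K=K_V(cr,r)$ by Lemma 3.1(iv), the configurations also show that $\tau(V)=1$. Theorem A gives $\dim_{\mathrm A}K=2$. By Baire's theorem, some $(s,t)\in\bigcap_mG_m$ has $s\notin\bigcup_{\mathbf n}Z_{\mathbf n}$. ∎
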